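# An elementary proof of the Brownian bridge limit in conformal inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Split conformal prediction uses one calibration sample of size $n$ to build prediction sets for $m$ test points. Gazin (2024) showed that the false coverage proportion (FCP), as a process in the level, has Brownian bridge fluctuations when $n$ and $m$ tend to infinity at arbitrary relative speeds. We give a short, self-contained proof for exchangeable scores, on the closed interval $[0,1]$. An exact leave-one-out identity yields the Gaussian marginals, and Doob's inequality controls the oscillations. No central limit theorem, functional or not, is assumed. In particular, the proof needs neither Donsker's theorem, nor quantile processes, nor the delta method. An appendix shortens the proofs of the extensions to distribution shift and weights.

**Keywords.** Conformal prediction, exchangeability, functional central limit theorem, Pólya urn, Stein's method.

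## 1. Introduction

### 1.1. Background

Split conformal prediction (Papadopoulos et al., 2002; Vovk, Gammerman and Shafer, 2005) ranks the score of a new point among $n$ calibration scores. Under exchangeability, the resulting prediction set misses the outcome with probability at most a chosen level $\alpha$. When $m$ test points share the calibration sample, their coverage errors are dependent. The classical limit theorems for independent variables therefore do not apply directly to the proportion of errors, $\mathrm{FCP}(\alpha)$.

### 1.2. Aim and contributions

The main theorem of Gazin (2024) states that $\sqrt{\tau}\,(\mathrm{FCP}(\alpha)-\alpha)_{\alpha\in[0,1]}$ converges to a Brownian bridge as $\tau\to\infty$, where

$$
\frac1\tau=\frac1n+\frac1m .
$$

Its proof reduces to i.i.d. uniform scores and splits the FCP into a test term and a calibration term. It then uses Donsker's theorem twice, the Glivenko–Cantelli theorem, the functional delta method, a random change of time, and subsequences along which $n/(n+m)$ converges. Our aim is to reach the same theorem without any of these steps.

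1. We derive an exact Gaussian integration by parts formula, with a remainder, for averages of conformal $p$-values. It gives asymptotic normality with an error of order $\tau^{-1/2}$ on the characteristic function, whatever the ratio $n/m$ (Proposition 4.2).
2. We pass to the process by one application of Doob's inequality (Proposition 4.3). This proves the theorem in its most general, exchangeable form (Theorem 3.1).
3. As a separate complement, we obtain the shifted and weighted limits from a two-sided inequality that replaces the delta method (Theorem 3.2). This part does use an empirical process theorem, as the original proof does.

The proof of Theorem 3.1 is all in Section 4. Its only outside ingredients are Lévy's continuity theorem, Doob's maximal inequality and elementary facts on weak convergence. The novelty detection results of Gazin (2024) are not considered here.

### 1.3. Relation to previous work

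Up to discretisation, the FCP is a two-sample P–P plot, or empirical ROC curve. The asymptotics of such processes go back to Pyke and Shorack (1968), Aly, Csörgő and Horváth (1987) and Hsieh and Turnbull (1996). See Beare and Kaji (2026) for a recent treatment. Lis (2026) compares the Kolmogorov–Smirnov statistic of empirical $p$-values with the two-sample statistic. Another possible route is the invariance principle for exchangeable summands (Billingsley, 1968, Section 24). All the derivations of Theorem 3.1 that we know start from a functional limit theorem or a strong approximation and add an argument to it. The proof below takes the place of both parts.

Our tools have well-known sources. The Pólya urn description of conformal $p$-values appears in Marques F. (2025) and Gazin, Blanchard and Roquain (2024), and we reprove it in a few lines. Gaussian limits for large urns were obtained by Lo (1986), who finds a Brownian bridge in Bayesian finite population sampling, and by Dean (2022). The closest work in method is that of Fulman and Goldstein (2010), who apply Stein's method to the two-colour urn through an exchangeable pair. Turning a leave-one-out identity into a differential equation for the characteristic function is the method of Stein (1972) and Tikhomirov (1980). The martingale of Section 4.3 is the usual one for sampling without replacement (Serfling, 1974). Combining a maximal inequality with the Gaussian limit of one marginal follows Billingsley's (1968) treatment of random walks. What we add is identity (4), which covers all regimes at once, and the complete proof built around it.

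In the weighted case, Pournaderi (2026) already treats the calibration term for square integrable weights, by bracketing and without the delta method. Step 2 of our appendix is the same as his argument for the weighted empirical process. Step 3 is in the spirit of Ghosh (1971).

## 2. Preliminaries

### 2.1. Prediction setting

Let $S_1,\dots,S_n$ be the calibration scores and $T_1,\dots,T_m$ the test scores. The conformal $p$-values are

$$
p_i=\frac{1}{n+1}\Big(1+\sum_{k=1}^n \mathbf 1\{S_k\ge T_i\}\Big),\qquad 1\le i\le m .
$$

The $i$th prediction set with miscoverage level $t$ misses its outcome exactly when $p_i\le t$. Hence

$$
\mathrm{FCP}(t)=\frac1m\sum_{i=1}^m\mathbf 1\{p_i\le t\},\qquad t\in[0,1].
$$

**Assumption 1.** For every $(n,m)$, the real random variables $S_1,\dots,S_n,T_1,\dots,T_m$ are exchangeable and almost surely distinct.

This holds in particular for i.i.d. scores with a continuous distribution function. The dependence on $(n,m)$ is left implicit, and limits are taken as $\tau\to\infty$. Since $(n\wedge m)/2\le\tau\le n\wedge m$, this only means that both sizes diverge. We write

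$$
L=n+1,\qquad \Gamma=\{1/L,2/L,\dots,1\},\qquad I(t)=t,\qquad I_n(t)=\lfloor Lt\rfloor/L .
$$

### 2.2. Spaces for process convergence

The space $D[0,1]$ of càdlàg functions carries the Skorohod distance $d$, which satisfies $d(x,y)\le\|x-y\|_\infty$. By the portmanteau theorem, convergence in distribution can be tested on bounded Lipschitz functions. For a continuous limit, convergence on $D(0,1)$ means convergence on $D[a,b]$ for all $0<a<b<1$.

A standard Brownian bridge $\mathbb U$ is a continuous centred Gaussian process on $[0,1]$ with covariance $s\wedge t-st$.

## 3. Asymptotics for conformal prediction

### 3.1. Main result

**Theorem 3.1** (Gazin, 2024, Theorems 3.1 and 5.2). *Under Assumption 1, as $\tau\to\infty$,*

$$
\sqrt\tau\,(\mathrm{FCP}-I)\xrightarrow{\ \mathcal L\ }\mathbb U\quad\text{on } D[0,1].
$$

The proof is given in Section 4. As a consequence, $\sqrt\tau\,\|\mathrm{FCP}-I\|_\infty$ converges to the Kolmogorov distribution.

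**Remark 3.1.** Theorem 3.1 implies Donsker's theorem for the uniform empirical process. Take i.i.d. uniform scores, fix $m$ and let $n\to\infty$. Then $p_i\to1-T_i$ almost surely, and these limits are distinct points of $(0,1)$. So $\sqrt\tau(\mathrm{FCP}-I)$ converges almost surely in $D[0,1]$ to the empirical process of $m$ uniform variables. As $m\to\infty$, the convergence in Theorem 3.1 is uniform over $n\ge m$ for each test function, so it passes to this limit. Thus Section 4 also proves the theorem from which the original argument starts.

### 3.2. Distribution shift and weighted case

For a measurable $w:\mathbb R\cup\{+\infty\}\to[0,\infty)$, let $\mathrm{FCP}^w$ be the empirical distribution function of the weighted $p$-values (Tibshirani et al., 2019), taken in the form used by Gazin (2024):

$$
p_i^w=\frac{w(+\infty)+\sum_{k\le n}w(S_k)\mathbf 1\{S_k\ge T_i\}}{w(+\infty)+\sum_{k\le n}w(S_k)} .
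$$

They are unchanged by rescaling $w$, so we normalise $\mathbb E\,w(S_1)=1$. Put $\rho^2=\mathbb E\,w(S_1)^2$, $H(s)=\mathbb E[w(S_1)\mathbf 1\{S_1\ge s\}]$ and

$$
G^w(t)=\mathbb P\big(H(T_1)\le t\big),\qquad I^w(t)=\rho^{-2}\,\mathbb E\big[w(S_1)^2\,\mathbf 1\{H(S_1)\le t\}\big].
$$

**Assumption 2.** The sequences $(S_k)$ and $(T_i)$ are independent. Each is i.i.d., with atomless laws $P_{\rm cal}$ and $P_{\rm test}$ respectively. Moreover $\rho<\infty$, and $G^w$ is continuously differentiable on $(0,1)$.

**Theorem 3.2.** *Under Assumption 2, if $\tau\to\infty$ and $n/(n+m)\to\sigma^2\in[0,1]$, then*

$$
\sqrt\tau\,(\mathrm{FCP}^w-G^w)\xrightarrow{\ \mathcal L\ }\sigma\,\mathbb U\circ G^w+\sqrt{1-\sigma^2}\,\rho\,(G^w)'\big(\mathbb V\circ I^w+(I-I^w)N\big)\quad\text{on }D(0,1),
$$

*where the standard Brownian bridges $\mathbb U,\mathbb V$ and the standard Gaussian variable $N$ are independent.*

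The proof is given in Appendix A. The choices $w\equiv1$, general $w$, and $w=dP_{\rm test}/dP_{\rm cal}$ give the limits in Theorems 3.2, 3.3 and 3.4 of Gazin (2024). There, $w$ is bounded and the distribution functions are continuously differentiable. The proofs also differentiate the (weighted) calibration quantile function, which requires a positive density on its support. These conditions imply Assumption 2.

## 4. Proofs

Assumption 1 is in force throughout this section.

### 4.1. Urn rule

**Lemma 4.1.** *The vector $(p_1,\dots,p_m)$ is exchangeable, and for $1\le j\le m$ and $x\in\Gamma$,*

$$
\mathbb P(p_j=x\mid p_1,\dots,p_{j-1})=\frac{1+\#\{i<j:\ p_i=x\}}{n+j}. \tag{1}
$$

*The counts $D_k=\#\{i\le m: p_i=k/L\}$, $1\le k\le L$, are exchangeable too.*

*Proof.* Permuting the test scores permutes the $p$-values, which gives the first claim.

Condition on the relative order of $S_1,\dots,S_n,T_1,\dots,T_{j-1}$, which determines $p_1,\dots,p_{j-1}$. These points leave $n+j$ gaps on the line, and $T_j$ is equally likely to fall in each. The calibration scores alone cut the line into $L$ intervals, one for each value $x$ of the $p$-value. An interval holding $q$ earlier test scores consists of $q+1$ gaps. This proves (1).

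Finally, (1) determines the law of $(p_1,\dots,p_m)$ and is invariant under permutations of $\Gamma$. Hence the counts are exchangeable. ∎

For $g:\Gamma\to\mathbb R$, let $\bar g$ and $v(g)$ be the mean and variance of $g$ under the uniform law on $\Gamma$, and set

$$
W(g)=\sqrt\tau\,\Big(\frac1m\sum_{i=1}^m g(p_i)-\bar g\Big).
$$

When $\bar g=0$, rule (1) gives

$$
\mathbb E[g(p_j)\mid p_1,\dots,p_{j-1}]=\frac1{n+j}\sum_{i<j}g(p_i). \tag{2}
$$

Each $p_i$ is uniform on $\Gamma$, by (1) with $j=1$. By (2) with $j=2$, distinct terms $g(p_i)$ have covariance $v(g)/(n+2)$. Therefore, for every $g$,

$$
\mathbb E\,W(g)^2=\tau\Big(\frac1m+\frac{m-1}{m(n+2)}\Big)v(g)\le v(g). \tag{3}
$$

### 4.2. Gaussian marginals

**Proposition 4.2.** *If $|g-\bar g|\le1$ on $\Gamma$, then for all $\theta\in\mathbb R$,*

$$
\big|\mathbb E\,e^{\mathrm i\theta W(g)}-e^{-v(g)\theta^2/2}\big|\le(1+|\theta|)^3/\sqrt\tau .
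$$

*Proof.* We may assume $\bar g=0$. Write

$$
W=W(g),\qquad v=v(g),\qquad h=\sqrt\tau/m,\qquad \xi=g(p_m),\qquad W'=W-h\xi .
$$

Thus $W=h\sum_{i\le m}g(p_i)$, and $W'$ is the same sum without its last term. Let $f(x)=e^{\mathrm i\theta x}$. Exchangeability gives the first line below, and (2) with $j=m$ gives the second:

$$
\begin{aligned}
\frac1h\,\mathbb E[\xi f(W)]&=\frac{\mathbb E[Wf(W)]}{mh^2}=\Big(1+\frac mn\Big)\mathbb E[Wf(W)],\\
\frac1h\,\mathbb E[\xi f(W')]&=\frac{\mathbb E[W'f(W')]}{(n+m)h^2}=\frac mn\,\mathbb E[W'f(W')].
\end{aligned}
$$

Subtracting, we get the leave-one-out identity

$$
\mathbb E[Wf(W)]=\frac1h\,\mathbb E\big[\xi\,(f(W)-f(W'))\big]-\frac mn\,\mathbb E\big[Wf(W)-W'f(W')\big]. \tag{4}
$$

We estimate its right-hand side using $|\xi|\le1$ and the fact that $h$ and $mh/n$ are both at most $\tau^{-1/2}$.

- By Taylor's formula at $W$, the first term differs from $\mathrm i\theta\,\mathbb E[\xi^2f(W)]$ by at most $\theta^2h/2$.
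- By exchangeability, $\mathbb E[(\xi^2-v)f(W)]=\tau^{-1/2}\,\mathbb E[W(g^2)f(W)]$. By (3) applied to $g^2$, its modulus is at most $\tau^{-1/2}$.
- We have $Wf(W)-W'f(W')=h\xi f(W')+W(f(W)-f(W'))$, and $\mathbb E|W|\le1$ by (3). So the last term of (4) has modulus at most $(1+|\theta|)\,mh/n$.

Let $\varphi(\theta)=\mathbb E\,e^{\mathrm i\theta W}$, so that $\varphi'(\theta)=\mathrm i\,\mathbb E[Wf(W)]$. The three estimates give

$$
|\varphi'(\theta)+v\theta\varphi(\theta)|\le\frac{\theta^2/2+|\theta|+(1+|\theta|)}{\sqrt\tau}\le\frac{(1+|\theta|)^2}{\sqrt\tau}.
$$

The claim follows from

$$
\varphi(\theta)-e^{-v\theta^2/2}=\int_0^\theta e^{-v(\theta^2-s^2)/2}\big(\varphi'(s)+vs\,\varphi(s)\big)\,ds ,
$$

since the exponential under the integral is at most $1$. ∎

Now consider the process

$$
Z(t)=W(\mathbf 1_{[0,t]})=\sqrt\tau\,\big(\mathrm{FCP}(t)-I_n(t)\big),\qquad t\in[0,1].
$$

Take $g=\sum_{j\le q}a_j\mathbf 1_{[0,t_j]}$ with $\sum_j|a_j|\le1$. Then $|g-\bar g|\le1$, $W(g)=\sum_ja_jZ(t_j)$, and

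$$
v(g)=\sum_{j,l}a_ja_l\big(I_n(t_j\wedge t_l)-I_n(t_j)I_n(t_l)\big)\longrightarrow\operatorname{Var}\Big(\sum_ja_j\mathbb U(t_j)\Big).
$$

Proposition 4.2 and Lévy's continuity theorem yield, for all $t_1,\dots,t_q\in[0,1]$,

$$
(Z(t_1),\dots,Z(t_q))\xrightarrow{\ \mathcal L\ }(\mathbb U(t_1),\dots,\mathbb U(t_q)). \tag{5}
$$

### 4.3. Oscillations

For an integer $r\ge4$ and $x\in D[0,1]$, let $\pi_rx(t)=x(\lfloor rt\rfloor/r)$.

**Proposition 4.3.** *For all $\varepsilon>0$ and $r\ge4$,*

$$
\limsup_{\tau\to\infty}\ \mathbb P\big(\|Z-\pi_rZ\|_\infty\ge2\varepsilon\big)\le\frac{192}{r\varepsilon^4}.
$$

*Proof.* We have $Z(t)=Z_{\lfloor Lt\rfloor}$, where $Z_k=\sum_{j\le k}\sqrt\tau\,(D_j/m-1/L)$. By Lemma 4.1 the increments of $(Z_k)$ are exchangeable, and $Z_L=0$. Given $D_1,\dots,D_k$, the remaining $L-k$ increments have equal conditional means and add up to $-Z_k$. Each of these means is thus $-Z_k/(L-k)$, so

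$$
M_k=\frac{Z_k}{1-k/L},\qquad 0\le k<L,
$$

is a martingale.

Assume $L\ge r$ and let $\ell=\lfloor2L/r\rfloor$, so that $L/r\le\ell\le L/2$. Then $|Z_k|\le|M_k|$ for $k\le\ell$, and $|M_\ell|\le2|Z(2/r)|$. On each of the $r$ intervals $[j/r,(j+1)/r)$, the values of $Z-\pi_rZ$ are partial sums of a fixed block of at most $\ell$ consecutive increments. We use exchangeability and a union bound, and then Doob's inequality for the nonnegative submartingale $(|M_k|-\varepsilon)_+$:

$$
\mathbb P\big(\|Z-\pi_rZ\|_\infty\ge2\varepsilon\big)\le r\,\mathbb P\Big(\max_{k\le\ell}|Z_k|\ge2\varepsilon\Big)\le\frac r\varepsilon\,\mathbb E\big(2|Z(2/r)|-\varepsilon\big)_+ .
$$

The variables $Z(2/r)$ converge in distribution by (5), and they are uniformly integrable by (3). Since $(x-\varepsilon)_+\le x^4/\varepsilon^3$, the right-hand side tends to

$$
\frac r\varepsilon\,\mathbb E\big(2|\mathbb U(2/r)|-\varepsilon\big)_+\le\frac{16r}{\varepsilon^4}\,\mathbb E\,\mathbb U(2/r)^4\le\frac{16r}{\varepsilon^4}\cdot3\Big(\frac2r\Big)^2=\frac{192}{r\varepsilon^4}.
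$$

This is the claimed bound. ∎

### 4.4. Proof of Theorem 3.1

Let $X=\sqrt\tau\,(\mathrm{FCP}-I)$, and note that $\|X-Z\|_\infty\le\sqrt\tau/L\to0$. Let $\Phi:D[0,1]\to[-1,1]$ be $1$-Lipschitz for $d$, hence also for $\|\cdot\|_\infty$.

The variable $\Phi(\pi_rZ)$ is a bounded continuous function of $(Z(j/r))_{0\le j\le r}$. So (5) gives $\mathbb E\,\Phi(\pi_rZ)\to\mathbb E\,\Phi(\pi_r\mathbb U)$. Together with Proposition 4.3, this gives

$$
\limsup_{\tau\to\infty}\big|\mathbb E\,\Phi(X)-\mathbb E\,\Phi(\mathbb U)\big|\le2\varepsilon+\frac{384}{r\varepsilon^4}+\mathbb E\big|\Phi(\pi_r\mathbb U)-\Phi(\mathbb U)\big| .
$$

Let $r\to\infty$. The last term vanishes by dominated convergence, because $\mathbb U$ has continuous paths. Letting $\varepsilon\to0$ completes the proof. ∎

## 5. Conclusion

The Brownian bridge limit follows from the urn rule and its two symmetries. Symmetry among the test points gives identity (4), and hence the Gaussian marginals. Symmetry among the $n+1$ calibration intervals gives the martingale, and hence uniformity in the level. All error terms are controlled through $\tau$ alone, so the regimes $n\ll m$, $n\asymp m$ and $n\gg m$ need no separate treatment. The second symmetry is lost under a distribution shift, which is why the appendix returns to empirical processes.

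## Appendix A. Proof of Theorem 3.2

Nothing in this appendix is used for Theorem 3.1. We rely on the bracketing central limit theorem (van der Vaart, 1998, Theorem 19.5), in the following form. Suppose that a class of measurable functions can be covered by $K(\varepsilon)$ brackets of $L^2(P)$-size $\varepsilon$, with $\int_0^1\sqrt{\log K(\varepsilon)}\,d\varepsilon<\infty$. Then its empirical process converges in distribution, for the supremum norm, to a tight centred Gaussian process with the same covariances and with $L^2(P)$-continuous paths.

**Step 1: standardisation.** Put $w_k=w(S_k)$, $U_k=H(S_k)$ and $V_i=H(T_i)$. The function $H$ is the continuous survival function of the probability measure $w\,dP_{\rm cal}$. Hence

$$
\mathbb E[w_1\mathbf 1\{U_1\le u\}]=u,\qquad u\in[0,1].
$$

In particular, $w_1\mathbf 1\{U_1=u\}=0$ almost surely for each $u$, so $I^w$ is continuous. For each $s$, we have $w_1\mathbf 1\{S_1\ge s\}\le w_1\mathbf 1\{U_1\le H(s)\}$. Both sides have mean $H(s)$, so they are almost surely equal. Since the two samples are independent, almost surely

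$$
p_i^w=V_i+A(V_i),\qquad A(u)=\frac{w(+\infty)(1-u)+\sum_{k\le n}w_k(\mathbf 1\{U_k\le u\}-u)}{w(+\infty)+\sum_{k\le n}w_k}.
$$

The denominator divided by $n$ tends to $1$ almost surely, so the event where it vanishes can be ignored. Let $\widehat G$ be the empirical distribution function of $V_1,\dots,V_m$, and put $B=\widehat G-G^w$. The processes $A$ and $B$ are independent.

**Step 2: joint convergence.** Consider the class $\{w\,\mathbf 1\{H\le u\}\}_u$ under $P_{\rm cal}$ and the class $\{\mathbf 1\{H\le u\}\}_u$ under $P_{\rm test}$. Cutting at the quantiles of $I^w$ and of $G^w$, respectively, covers each of them by $O(\varepsilon^{-2})$ brackets. Thus $\sqrt m\,B$ converges to $\mathbb U\circ G^w$.

If $\nu_n(u)$ denotes the empirical process of the first class, then $\sqrt n\,A(u)=\nu_n(u)-u\,\nu_n(1)+o_P(1)$ uniformly in $u$. So $\sqrt n\,A$ converges to a continuous centred Gaussian process with covariance

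$$
\mathbb E\big[w_1^2(\mathbf 1\{U_1\le s\}-s)(\mathbf 1\{U_1\le t\}-t)\big]=\rho^2\big[I^w(s\wedge t)-I^w(s)I^w(t)+(s-I^w(s))(t-I^w(t))\big].
$$

This is the covariance of $-\rho\,(\mathbb V\circ I^w+(I-I^w)N)$. By independence, the two convergences hold jointly, with independent limits.

**Step 3: a two-sided inequality.** Let $\delta=\|A\|_\infty$ and $\eta=\sup_{|u-t|\le\delta}|A(u)-A(t)|$. By Step 2, $\delta=O_P(n^{-1/2})$ and $\eta=o_P(n^{-1/2})$. Set $t_\pm=t-A(t)\pm\eta$. For all $u,t\in[0,1]$,

$$
\mathbf 1\{u\le t_-\}\le\mathbf 1\{u+A(u)\le t\}\le\mathbf 1\{u\le t_+\}.
$$

If $|u-t|\le\delta$, this follows from the definition of $\eta$. Otherwise it holds because $u-t+A(u)$ and $u-t+A(t)$ both have the sign of $u-t$. Averaging over $u=V_1,\dots,V_m$ gives

$$
\widehat G(t_-)\le\mathrm{FCP}^w(t)\le\widehat G(t_+).
$$

Fix $[a,b]\subset(0,1)$. On a slightly larger compact interval, $(G^w)'$ and the paths of $\mathbb U\circ G^w$ are uniformly continuous. Since $\sup_t|t_\pm-t|=O_P(n^{-1/2})$, we have, uniformly in $t\in[a,b]$,

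$$
\widehat G(t_\pm)-G^w(t)=B(t_\pm)+G^w(t_\pm)-G^w(t)=B(t)-(G^w)'(t)A(t)+o_P(\tau^{-1/2}).
$$

The same expansion therefore holds for $\mathrm{FCP}^w(t)-G^w(t)$. Multiply it by $\sqrt\tau$. Since $\tau/m\to\sigma^2$ and $\tau/n\to1-\sigma^2$, Step 2 gives the result. ∎
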